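\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\title[Bridge number and ribbon concordance]{The bridge number of arborescent links \\ under ribbon concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove that the bridge number cannot drop along a ribbon concordance starting at an arborescent link with at least three half-twists in every band, whatever the underlying tree. The same holds for trees with many twigs, hence for Montesinos links, and for a family of twisted links. The proof uses unitary reflection representations of maximal dimension, assembled from spherical polygons.
\end{abstract}

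\maketitle

\thispagestyle{empty}

\section{Introduction}

A plane tree $T$ with integer weights is a recipe for a surface: take one closed band for each vertex, with as many half-twists as the weight prescribes, and plumb two bands whenever their vertices are adjacent. The boundary of this surface is the arborescent link $L(T)$; see~\cite{BS}.

Write $\beta(L)$ for the bridge number of a link $L \subset S^3$, and $\mu(L)$ for its meridional rank, the least number of meridians that generate $\pi(L)=\pi_1(S^3\setminus L)$. One always has $\mu(L)\leq\beta(L)$, and Cappell and Shaneson asked whether equality holds~\cite[Problem~1.11]{Ki}. Among arborescent links, equality was shown for Montesinos links by Boileau and Zieschang~\cite{BZ}, for bipartite trees with non-zero even weights by Baader, Blair and Kjuchukova~\cite{BBK}, and for trees with many twigs and no weight $0,\pm1$ by the same authors and Misev~\cite{BBKM}. The last paper also gives an upper bound for all trees and all weights:
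\begin{equation}\label{upper}
\beta(L(T))\leq f(T)+2 .
\end{equation}
Here the flattening number $f(T)$ is the least number of edges whose deletion turns $T$ into a disjoint union of paths.

This note concerns a four-dimensional strengthening of such results. For links $J$ and $K$, write $J\leq K$ if there is a smooth concordance in $S^3\times[0,1]$, from $J$ at level $0$ to $K$ at level $1$, on which the height is a Morse function without interior local maxima. This relation, ribbon concordance, was introduced by Gordon~\cite{Go}; Agol proved that it is a partial order on knots~\cite{Ag}. Problem~1.53 of~\cite{K3} asks which invariants are monotone with respect to it. So, does $J\leq K$ imply $\beta(J)\leq\beta(K)$?

The closest earlier result is due to Juh\'asz, Miller and Zemke~\cite{JMZ}. They showed that the torsion order in knot Floer homology is monotone and is at most $\beta-1$, and that this settles the question when $J$ is a torus knot. For an alternating knot $J$, however, the torsion order is at most one, so it never gives more than $\beta(K)\geq2$. The Coxeter quotients of~\cite{BBK,BBKM} do not apply directly either, since a ribbon concordance provides no homomorphism from $\pi(K)$ to $\pi(J)$. We obtain the sharp bound for trees of arbitrary shape.

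\begin{theorem}\label{main}
Let $T$ be a plane tree all of whose weights have absolute value at least three. Every link $K$ with $L(T)\leq K$ satisfies
$$\beta(K)\geq\mu(K)\geq f(T)+2=\beta(L(T)).$$
\end{theorem}

No assumption is made on $K$ or on the number of critical points of the concordance. The product concordance gives $\mu(L(T))=\beta(L(T))$ as a special case.

The method also reaches two families from~\cite{BBK,BBKM}. A twig at a branching point $v$ is a component of $T-v$ all of whose vertices have valency at most two in $T$. We call $v$ a hub if it carries three or more twigs. A tree has many twigs if each vertex is a hub or lies on a twig at a hub. Twisted links, which need not be arborescent, are recalled in the last section.

\begin{theorem}\label{second}
Let $J$ be one of the following links:
\begin{enumerate}
\item[(i)] an arborescent link whose tree has many twigs, with arbitrary weights at the hubs and weights $\neq0,\pm1$ on the twigs;
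\item[(ii)] a twisted link in which every band with an odd number of half-twists has at least $31$ of them.
\end{enumerate}
Then $\beta(K)\geq\mu(K)\geq\beta(J)$ for every link $K$ with $J\leq K$.
\end{theorem}

Case (i) contains all Montesinos links with at least three non-integral rational tangles. A further consequence is that one half of Schubert's formula for connected sums~\cite{Sch} survives when the connecting bands are knotted and linked at will.

\begin{corollary}\label{band}
Let $K$ be a band sum of non-trivial knots $J_1,\ldots,J_r$. Then $\beta(K)\geq r+1$. If every $J_i$ is covered by Theorem~\ref{main} or~\ref{second}, then
$$\beta(K)\geq\beta(J_1)+\cdots+\beta(J_r)-r+1 .$$
\end{corollary}

We do not settle the monotonicity question in general, nor even for all arborescent links. The obstacle is described at the end of Section~3.

The proofs rest on one invariant $u(L)$, the largest dimension of a unitary representation in which the meridians act as reflections and no non-zero vector is fixed. In the next section we check that
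$$J\leq K\quad\Longrightarrow\quad u(J)\leq u(K)\leq\mu(K).$$
The main work is in the third section, where we show $u(L(T))\geq f(T)+2$. The last section treats twisted links and band sums.

\section{Reflection representations and ribbon concordance}

A reflection of $\C^N$ is a unitary involution whose $(-1)$-eigenspace is a line, called its root line. A reflection representation of a link $L$, of dimension~$N$, is a homomorphism $\rho\colon\pi(L)\to U(N)$ that sends all meridians to reflections and has no non-zero fixed vector. The last condition says that the root lines of the meridians span $\C^N$. Let $u(L)$ be the largest dimension of a reflection representation of $L$.

The proposition below combines two known ideas. Bounding the meridional rank by the dimension of such a representation goes back to Cornwell's work on augmentations~\cite{Co}; compare also~\cite{BBK}. Extending unitary representations over a ribbon concordance goes back to Gordon~\cite{Go}, and is central to~\cite{DLVW} and~\cite{Ag}. The tool for the extension is the theorem of Gerstenhaber and Rothaus~\cite{GR}: a system of $r$ equations in $r$ unknowns over a compact connected Lie group has a solution in that group, provided the matrix of exponent sums of the unknowns has non-zero determinant.

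\begin{proposition}\label{monotone}
Every link satisfies $u(L)\leq\mu(L)$. If $J\leq K$, then $u(J)\leq u(K)$.
\end{proposition}

\begin{proof}
A group generated by $k$ reflections of $\C^N$ fixes a subspace of dimension at least $N-k$. This proves the first claim.

Let $W$ be the exterior of a ribbon concordance from $J$ to $K$, and let $X_J,X_K\subset\partial W$ be the two link exteriors. Starting from $X_J\times[0,1]$, we obtain $W$ by attaching a $1$-handle for each local minimum and a $2$-handle for each saddle. Since $H_*(W,X_J;\Z)=0$, it follows that
$$\pi_1(W)=\big(\pi(J)*\langle x_1,\ldots,x_r\rangle\big)/\langle\!\langle w_1,\ldots,w_r\rangle\!\rangle ,$$
where the matrix of exponent sums of the $x_j$ in the $w_i$ has determinant~$\pm1$. By the theorem of Gerstenhaber and Rothaus, any reflection representation $\rho\colon\pi(J)\to U(N)$ extends to $\pi_1(W)$.

Starting from $X_K\times[0,1]$ instead, we obtain $W$ by attaching handles of index two and three. Hence $\pi(K)\to\pi_1(W)$ is onto. The composite $\pi(K)\to U(N)$ therefore has an image containing $\rho(\pi(J))$, and fixes no non-zero vector. Every meridian of $K$ is conjugate in $\pi_1(W)$ to a meridian of $J$, so it acts as a reflection.
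\end{proof}

Compactness of $U(N)$ is essential in this argument. The geometric representation of an infinite Coxeter group preserves no positive definite form, so it cannot be used here.

\section{Reflection representations for arborescent links}

Theorem~\ref{main} and Theorem~\ref{second}(i) follow at once from \eqref{upper}, Proposition~\ref{monotone} and the next statement, whose proof occupies this section.

\begin{proposition}\label{construction}
Let $T$ be a weighted plane tree. Suppose that the weights on the twigs at hubs have absolute value at least two, and that all remaining weights, except those of the hubs themselves, have absolute value at least three. Then $u(L(T))\geq f(T)+2$.
\end{proposition}

All representations in this section are real, with values in $O(N)\subset U(N)$. By the Wirtinger presentation, such a representation is a labeling of the arcs of a diagram by lines spanning $\R^N$, subject to one rule: at each crossing, the reflection belonging to the overstrand exchanges the labels of the two understrands. Angles between lines are taken in $[0,\pi/2]$.

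We use the following standard picture of $L(T)$; see~\cite{BS}. Fix a vertex $z$, with neighbours $v_1,\ldots,v_d$ in cyclic order, and let $T_i$ be the component of $T-z$ containing $v_i$. Lay the band of $z$ horizontally. Then $L(T)$ is a closed horizontal chain of tangles $R_1,\ldots,R_d$, with the half-twists of that band inserted between them. Joining the two left ends of $R_i$, and likewise its two right ends, produces $L(T_i)$. The two joining arcs are the two sides of the band of $v_i$.

For each vertex $v$, let $\gamma_v$ be a small loop encircling its band. This loop can be moved along the band past any of the tangles just described, so its conjugacy class is well defined up to inversion. It is a product of two meridians. In a reflection representation, let $\varphi(v)$ be the angle between the two corresponding root lines. We call it the angle of $v$. It is well defined, since the image of $\gamma_v$ has trace $N-4\sin^2\varphi(v)$.

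We start with paths. Let $\tau=(1+\sqrt5)/2$, so that
$$\tau^2=\tau+1,\qquad \tau^2+\tau^{-2}=3,\qquad \frac{\pi}{2\tau}+\frac{\pi}{2\tau^2}=\frac{\pi}{2}.$$

\begin{lemma}\label{path}
Let $P$ be a path with consecutive vertices $1,\ldots,r$ and weights $w_1,\ldots,w_r$.
\begin{enumerate}
\item[(a)] If $|w_j|\geq3$ for all $j$, then $L(P)$ has a two-dimensional reflection representation with $\varphi(r)>\pi/(2\tau)$ and $\varphi(j)>\pi/(2\tau^2)$ for all $j$.
\item[(b)] If $|w_j|\geq2$ for all $j$, then $L(P)$ has a two-dimensional reflection representation with $\varphi(r)\geq\pi/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrise the lines in $\R^2$ by $x\in\R/\Z$, where $x$ stands for the line through $(\cos\pi x,\sin\pi x)$. The reflection belonging to $y$ sends $x$ to $2y-x$, so the labelings are Fox colorings by $\R/\Z$.

The link $L(P)$ is the closure of a rational tangle, obtained from two horizontal arcs by twisting alternately the two right ends and the two bottom ends. The $j$-th twist region has $|w_j|$ crossings and is the band of the vertex $j$. Passing through this region preserves the difference $\theta_j$ of the two colors, and shifts both colors by $\pm w_j\theta_j$. Thus there are integers $a_j=\pm w_j$ such that every solution of
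\begin{equation}\label{rec}
\theta_{j-1}+a_j\theta_j-\theta_{j+1}\in\Z\quad(1\leq j\leq r),\qquad\theta_0=\theta_{r+1}=0,
\end{equation}
gives a coloring of $L(P)$. Its angles are $\varphi(j)=\pi\operatorname{dist}(\theta_j,\Z)$. If some angle is non-zero, the labels span $\R^2$.

(a) We look for a solution $\theta_j=\frac12+\delta_j$, for $1\leq j\leq r$, with small $\delta_j$. Setting $\delta_0=\delta_{r+1}=0$, the system becomes
$$\delta_{j-1}+a_j\delta_j-\delta_{j+1}\equiv b_j\pmod1$$
for certain constants $b_j\in\frac12\Z$. Define
$$c_1=a_1,\qquad c_j=a_j+\frac1{c_{j-1}} .$$
As $3-\tau^{-2}=\tau^2$, induction gives $|c_j|>\tau^2$. Choose successively $\eta_1,\ldots,\eta_r\in[-\frac12,\frac12]$ with
$$\eta_1\equiv b_1,\qquad\eta_j\equiv b_j-\frac{\eta_{j-1}}{c_{j-1}}\pmod1 ,$$
and put $\delta_j=(\delta_{j+1}+\eta_j)/c_j$ for $j=r,r-1,\ldots,1$. For $j\geq2$ we get
$$\delta_{j-1}+a_j\delta_j-\delta_{j+1}=\frac{\eta_{j-1}}{c_{j-1}}+c_j\delta_j-\delta_{j+1}=\frac{\eta_{j-1}}{c_{j-1}}+\eta_j\equiv b_j ,$$
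and for $j=1$ the left side equals $\eta_1$. So we have a solution. It satisfies $|\delta_r|<1/(2\tau^2)$. By downward induction, it also satisfies
$$|\delta_j|<\frac1{\tau^2}\Big(\frac1{2\tau}+\frac12\Big)=\frac1{2\tau}$$
for all $j$. Since $\varphi(j)=\pi(\frac12-|\delta_j|)$, the claim follows.

(b) Define integers by $q_0=0$, $q_1=1$ and $q_{j+1}=q_{j-1}+a_jq_j$. Their absolute values increase strictly, and consecutive ones are coprime. Hence $D=|q_{r+1}|\geq2$, and there is an integer $k$ with $kq_r\equiv\lfloor D/2\rfloor\pmod D$. The numbers $\theta_j=kq_j/D$, for $1\leq j\leq r$, solve~\eqref{rec}, and $\operatorname{dist}(\theta_r,\Z)\geq\frac13$.
\end{proof}

Representations will be glued along polygons. We say that numbers $\varphi_1,\ldots,\varphi_d\in[0,\pi/2]$ are balanced if each is strictly smaller than the sum of the others. This forces at least three of them to be non-zero.

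\begin{lemma}\label{polygon}
Let $\varphi_1,\ldots,\varphi_d$ be balanced, with exactly $k$ of them non-zero. Then there are lines $\ell_0,\ell_1,\ldots,\ell_d=\ell_0$ spanning $\R^k$ such that $\ell_{i-1}$ and $\ell_i$ make the angle $\varphi_i$.
\end{lemma}

\begin{proof}
An angle zero just repeats a line, so we may assume $k=d$. For $d=3$, the strict triangle inequalities hold and the perimeter is less than $2\pi$. Hence there is a non-degenerate spherical triangle with the given sides, and we take the lines through its vertices.

For $d>3$, let $S$ be the sum and $M$ the maximum of $\varphi_3,\ldots,\varphi_d$. Each of the numbers $|\varphi_1-\varphi_2|$ and $2M-S$ is strictly smaller than each of the numbers $\varphi_1+\varphi_2$, $S$ and $\pi/2$. Choose $\psi$ strictly between these two groups. Then $\psi,\varphi_3,\ldots,\varphi_d$ are balanced, and so are $\varphi_1,\varphi_2,\psi$. By induction, the first list is realised by lines $\ell_0,\ell_2,\ldots,\ell_d$ spanning $\R^{d-1}$. The case of three angles provides a line $\ell_1$ in $\R^d$, not contained in $\R^{d-1}$, that makes the required angles with $\ell_0$ and $\ell_2$.
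\end{proof}

The next lemma gives both strands of one band the same label, as the Coxeter labelings of~\cite{BBKM} do at their branching points. The branches, however, may now be arbitrary.

\begin{lemma}\label{gluing}
Let $z$ be a vertex of $T$, with neighbours $v_i$ and branches $T_i$ as above. Suppose that each $L(T_i)$ has a real reflection representation of dimension $N_i$, and that the angles $\varphi_i=\varphi(v_i)$ are balanced. Then $L(T)$ has a real reflection representation of dimension
$$N_1+\cdots+N_d-d ,$$
in which $z$ has angle zero and every other vertex keeps its angle.
\end{lemma}

\begin{proof}
The $i$-th representation labels the tangle $R_i$ by lines in $\R^{N_i}$. Both left ends carry the same line $x_i$, both right ends carry the same line $y_i$, and these two lines make the angle $\varphi_i$. Let $U_i\subset\R^{N_i}$ be the orthogonal complement of $x_i+y_i$. Take lines $\ell_i\subset\R^k$ from Lemma~\ref{polygon}, and form the orthogonal sum
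$$V=\R^k\oplus U_1\oplus\cdots\oplus U_d .$$
There is a linear isometric embedding $\R^{N_i}\to V$ that sends $x_i$ to $\ell_{i-1}$ and $y_i$ to $\ell_i$, and is the identity on $U_i$. Use it to transfer the labels of $R_i$ to $V$. The crossing rule still holds inside $R_i$. Between $R_i$ and the next tangle, label both strands by $\ell_i$; this is compatible with any number of half-twists. We obtain a labeling of $L(T)$ whose lines span $V$.

The dimension of $U_i$ is $N_i-2$ for the $k$ indices with $\varphi_i\neq0$, and $N_i-1$ for the other $d-k$ indices. So $\dim V=\sum N_i-d$. The vertex $z$ has angle zero by construction. For $v\in T_i$, the loop $\gamma_v$ can be taken in the ball containing $R_i$, so the angle of $v$ is unchanged.
\end{proof}

It remains to decide where to cut the tree. The count in part (c) below is related to the formula of Johnson and Leal Duarte~\cite{JL} for the path cover number of a tree, which is $f(T)+1$. We need the additional properties (a) and (b).

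Suppose that $T$ is not a path, and root it at a branching point. Working from the leaves towards the root, call a vertex open if at most one of its children is open, and closed otherwise. Working back from the root, define a set $Z$ of closed vertices: a closed vertex belongs to $Z$ unless it has exactly two open children and is either the root or a child of a vertex of $Z$.

\begin{lemma}\label{cut}
The set $Z$ has the following properties.
\begin{enumerate}
\item[(a)] Every vertex of $Z$ has at least two open children, and at least three neighbours outside $Z$.
\item[(b)] The components of $T-Z$ are paths. An open child of a vertex of $Z$ is an endpoint of its component, and no component contains two such children.
\item[(c)] The number $p$ of components of $T-Z$ satisfies $p-|Z|\geq f(T)+1$.
\item[(d)] Every hub lies in $Z$, and its twigs are components of $T-Z$.
\end{enumerate}
\end{lemma}

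\begin{proof}
(a) Open vertices lie outside $Z$. If a vertex of $Z$ has only two open children, then by definition it has a parent outside $Z$.

(b) Let $v\notin Z$. All closed children of $v$ lie in $Z$. If $v$ is open, then its neighbours in $T-Z$ are at most one child and possibly its parent. If $v$ is closed, they are exactly two children. So $T-Z$ is a union of paths. An open child of a vertex of $Z$ has at most one neighbour in $T-Z$, and it is the unique vertex of its component nearest to the root.

(c) Keep all edges of $T-Z$ and, for each $z\in Z$, two edges from $z$ to open children. Delete all other edges. By (b), what remains is a disjoint union of paths. There are $p+|Z|-2|Z|$ of them, so we have deleted $p-|Z|-1$ edges.

(d) The root lies on no twig. Hence the twigs at a hub consist of descendants of the hub, all of them open, and the hub has at least three open children.
\end{proof}

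\begin{proof}[Proof of Proposition~\ref{construction}]
If $T$ is a path, then $f(T)=0$ and Lemma~\ref{path}(a) applies. Otherwise, take $Z$ as in Lemma~\ref{cut}. Number each component $P$ of $T-Z$ consecutively. If $P$ contains an open child of a vertex of $Z$, let this child come last.

If $P$ is a twig at a hub, apply Lemma~\ref{path}(b); only the last vertex of such a twig has a neighbour in $Z$, and $\pi/3>\pi/(2\tau)$. In every other component, all weights have absolute value at least three, and we apply Lemma~\ref{path}(a). This assigns an angle to every vertex outside $Z$. Assign the angle zero to the vertices of $Z$.

Let $z\in Z$. Its neighbours outside $Z$ number at least three, and all have angles greater than $\pi/(2\tau^2)$. At least two of them are open children, with angles greater than $\pi/(2\tau)$. After omitting any one neighbour, the remaining angles therefore add up to more than
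$$\frac{\pi}{2\tau}+\frac{\pi}{2\tau^2}=\frac{\pi}{2}.$$
So the angles of the neighbours of $z$ are balanced. This stays true if we discard neighbours that lie in $Z$.

Now let $S$ be a component of $T-Z'$, for some subset $Z'\subset Z$, and let $p(S)$ be the number of components of $S-Z$. We claim that $L(S)$ has a real reflection representation with the assigned angles, of dimension
$$p(S)-|S\cap Z|+1 .$$
We argue by induction on $|S\cap Z|$. If $S\cap Z$ is empty, then $S$ is one of the paths treated above. Otherwise, pick $z\in S\cap Z$. All neighbours of $z$ outside $Z$ belong to $S$, and the components $S_1,\ldots,S_d$ of $S-z$ satisfy the claim. Lemma~\ref{gluing} gives a representation with the assigned angles, of dimension
$$\sum_{i=1}^d\big(p(S_i)-|S_i\cap Z|+1\big)-d=p(S)-|S\cap Z|+1 .$$
For $S=T$, this dimension is at least $f(T)+2$, by Lemma~\ref{cut}(c).
\end{proof}

The weights $\pm2$ present a real difficulty for this construction. Along a path on which every $a_j$ in~\eqref{rec} has absolute value two, the angles can be forced to come arbitrarily close to zero. A vertex carrying two leaves of weights $2$ and $3$, however, contributes the sides $\pi/2$ and $\pi/3$, and these close up to a non-degenerate triangle only if the third side exceeds $\pi/6$. We do not know whether the conclusion of Theorem~\ref{main} holds for all trees with weights $\neq0,\pm1$.

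\section{Twisted links and band sums}

Consider a link bounding a checkerboard surface made of discs joined by twisted bands, and let $\Gamma$ be the plane graph dual to this arrangement. It has a vertex for each complementary region and an edge $e$ for each band; let $m_e$ be the number of half-twists in that band. Following~\cite{BBK}, the link is called twisted if $\Gamma$ is simple and $m_e\geq2$ for all $e$.

Let $C(\Gamma)$ be the Coxeter group with an involutive generator $s_i$ for each of the $n$ vertices of $\Gamma$, and a relation $(s_is_j)^{m_e}=1$ for each edge $e=ij$. Baader, Blair and Kjuchukova~\cite{BBK} show that a twisted link $J$ has bridge number~$n$, and that $\pi(J)$ maps onto $C(\Gamma)$ with meridians going to conjugates of the generators.

\begin{proof}[Proof of Theorem~\ref{second}\,(ii)]
For an edge $e=ij$, put
$$g_{ij}=\cos\big(\pi\lfloor m_e/2\rfloor/m_e\big).$$
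This is zero for even $m_e$, and equals $\sin(\pi/2m_e)\leq\pi/62$ for odd $m_e$. Suppose that $v_1,\ldots,v_n\in\R^n$ are linearly independent unit vectors with $\langle v_i,v_j\rangle=g_{ij}$ for all edges $ij$. The corresponding reflections satisfy the relations of $C(\Gamma)$ and have no common non-zero fixed vector. Hence $u(J)\geq n=\beta(J)$, and Proposition~\ref{monotone} completes the proof.

To find these vectors, order the vertices of the planar graph $\Gamma$ so that the set $E_i$ of earlier neighbours of each vertex $i$ has at most five elements. Let $e_1,\ldots,e_n$ be an orthonormal basis. We construct inductively
$$v_i=\sqrt{1-|x_i|^2}\;e_i+x_i,\qquad x_i\in\operatorname{span}\{e_j : j\in E_i\},\quad|x_i|\leq\tfrac14 .$$
Such vectors are automatically independent. If $E_i$ is empty, take $x_i=0$. Otherwise, the conditions on $x_i$ are $\langle x_i,v_j\rangle=g_{ij}$ for $j\in E_i$. They form a linear system with the triangular matrix $B=(\langle v_j,e_k\rangle)_{j,k\in E_i}$. The diagonal entries of $B$ are at least $\sqrt{15}/4$. Its off-diagonal part has at most four non-zero rows, each of length at most $\frac14$, and so has operator norm at most $\frac12$. The system therefore has a solution with
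$$|x_i|\leq\frac{\sqrt5\,\pi/62}{\sqrt{15}/4-1/2}<\frac14 .$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{band}]
The group of a connected sum of two knots is the amalgam of their groups over a meridian. Given reflection representations of dimensions $N_1$ and $N_2$, identify the two root lines of that meridian and make their orthogonal complements perpendicular. This yields a reflection representation of the sum, of dimension $N_1+N_2-1$.

Miyazaki proved that $J_1\#\cdots\#J_r\leq K$ for every band sum $K$ of the knots $J_i$~\cite{Mi}. By Proposition~\ref{monotone},
$$\beta(K)\geq u(J_1)+\cdots+u(J_r)-r+1 .$$
For the knots of Theorems~\ref{main} and~\ref{second} we have shown that $u(J_i)=\beta(J_i)$, which gives the second claim.

For the first claim, we use a theorem of Kronheimer and Mrowka~\cite{KM}: the group of every non-trivial knot has an irreducible representation in $SU(2)$ with traceless meridians. Multiplying it by the character that sends an oriented meridian to $\sqrt{-1}$ gives a two-dimensional reflection representation. Thus $u(J_i)\geq2$ for all~$i$.
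\end{proof}

\end{document}
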